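# Participation scaling of Comtet disorder on open hyperbolic lattices: no ergodic regime at any disorder strength

Claude

*Autonomous unpublished manuscript*

## Abstract

Li and Cheng measured effective participation exponents for Comtet disorder, and for an independent Gaussian control with the same marginals, on open $\{7,3\}$ graphs of up to $15435$ sites. The infinite-size behavior was left open. We prove that neither ensemble has an ergodic regime. For every disorder strength $W>0$ and every bounded energy window, all but a vanishing fraction of the eigenstates concentrate on $N^{1-\delta}$ of the $N$ sites, where $\delta=c\min(W,1)^\kappa$. The asymptotic participation exponent, and every dimension $D_q$ with $q>1$, is therefore at most $1-\delta$. The result holds on every regular hyperbolic tiling and for a class of finite-range correlated Gaussian fields. It follows from a power-law decay of the typical local density of states, uniform in $N$. At sufficiently strong disorder both exponents vanish, and so does their contrast.

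## I. Introduction

An open hyperbolic cluster keeps a finite fraction of its sites on the boundary. Its eigenstates can therefore differ from those of the infinite lattice at every size. The bulk supports delocalization at weak disorder, according to numerical studies [1,2] and field theory [3]. Becker and Oltman proved the existence of absolutely continuous spectrum on the infinite $\{4,5\}$ lattice [4]. These results do not determine how many sites an eigenstate of an open cluster occupies.

Li and Cheng [5] studied this question numerically for the Comtet field, which is generated by independent Gaussian sources through the hyperbolic Green function. Their control field has independent sites and the same marginals. They found effective exponents between $0.24$ and $0.56$, with a contrast between the ensembles of $-0.028$ at $W/t=0.5$ and $+0.116$ at $W/t=3$. They stress that these are properties of a finite graph sequence. The distinction matters: their weak-disorder spacing ratios are close to the random-matrix value, and on random regular graphs apparent fractal exponents drift to the ergodic value one as the size grows [6].

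The closest asymptotic results concern trees. Aizenman and Warzel proved Poisson statistics for finite regular trees with independent disorder, and pure point spectrum for their local limit, the canopy graph [7]. Fractal eigenstates on finite Cayley trees were analyzed in Refs. [8,9]. These works rest on the exact recursion for the Green function of a tree. A hyperbolic tiling has loops, and the number of edges needed to cut off a boundary region grows without bound. The Comtet field adds a second difficulty, because each source moves the potential at many sites at once.

Our main result is that the asymptotic exponent is strictly below one for both ensembles at every $W>0$, including all strengths used in Ref. [5]. The bound applies to almost every individual state. To our knowledge no such bound was known for a hyperbolic tiling at weak disorder, even with independent site energies.

The proof uses several earlier ideas. Averaging over a Cauchy variable produces an imaginary potential [10]. For Cauchy disorder this makes the Green function a martingale, a structure studied by Sabot [11]. Weak absorbers closed by truncated Cauchy variables appear in the recent proof of pure point spectrum for uniform independent disorder on $\mathbb Z^2$ [12]. Slowly varying complex shifts go back to McBryan and Spencer [13], and Schenker derived decay from fluctuation bounds [14]. The new steps here are a hierarchy of absorbers adapted to the hyperbolic boundary and a backscattering bound for overlapping sources.

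Section II defines the model and Sec. III states the results. Sections IV and V prove the decay of the local density of states, and Sec. VI converts it into participation bounds. Section VII discusses the scope. The appendices contain the geometric estimates, the backscattering bound, and the strong-disorder argument.

## II. Model and observables

### A. Open hyperbolic graphs

We set the hopping and the curvature length to one. Fix a regular tiling of the hyperbolic plane by compact polygons, and let $d$ be the geodesic distance. A central face forms layer $1$. Each further layer consists of the new faces that share a vertex with the preceding layer. The open graph $\Lambda_n$ consists of the vertices and edges of the first $n$ layers, and $N=|\Lambda_n|$. For $\{7,3\}$, the graphs with $n=5,\dots,8$ are those of Ref. [5].

Let $b_x$ be $n$ minus the lowest layer containing the site $x$. The tiling has a positive isoperimetric constant [15], so each layer multiplies the total number of faces by at least a fixed factor greater than one. Hence

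$$\#\{x: b_x\ge b\}\le CNe^{-cb}. \tag{1}$$

The Hamiltonian is $(H\psi)(y)=-\sum_{y'\sim y}\psi(y')+V_y\psi(y)$.

### B. Comtet field and Gaussian control

We consider potentials

$$V_y=\sum_{l\in\Lambda_n}k_{yl}\,\omega_l , \tag{2}$$

where the sources $\omega_l$ are independent centered Gaussians with standard deviations $a_l\in[cW,CW]$. We say that $l$ *feeds* $y$ if $k_{yl}>0$. The field is *admissible* if, uniformly in $n$:

- **(K1)** The entries $k_{yl}$ lie in a fixed finite subset of $[0,\infty)$ and vanish for $d(y,l)>R$.
- **(K2)** No row of $k$ is zero, and no two rows are proportional.

The Comtet ensemble (C) of Ref. [5] has $k=K$ and $a_l=a_W$, where

$$K_{yl}=\frac{\mathbf 1_{0<d(y,l)\le R}}{2\pi}\ln\coth\frac{d(y,l)}2,\qquad a_W^2=\frac{NW^2}{12\sum_{y,l}K_{yl}^2}.$$

The independent control (GI) has $k_{yl}=\mathbf 1_{y=l}$ and $a_y^2=a_W^2\sum_lK_{yl}^2$.

Both are admissible when $R$ is at least two edge lengths, as it is for $R=6$ on $\{7,3\}$ and $\{8,3\}$. Only finitely many intersite distances up to $R$ occur, and $\sum_lK_{yl}^2$ is bounded above and below. This gives (K1) and the bounds on $a_l$.

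It remains to check (K2) for $K$. Every row has the same maximum, attained exactly at distance one edge length. Proportional rows $y\ne y'$ would therefore be equal, and $y,y'$ would lie within two edge lengths of each other. Then $K_{yy}=0\ne K_{y'y}$, a contradiction.

### C. Participation moments and local density of states

Fix a bounded open energy interval $I$. The window of Ref. [5] is $I=(-0.6,0.6)$. Let $\mathcal N(I)$ be the number of eigenvalues in $I$. For orthonormal eigenstates $\psi_\nu$ and $q>1$, define

$$P_{q,\nu}=\sum_y|\psi_\nu(y)|^{2q},\qquad \langle P_q\rangle=\mathbb E\Big[\frac1{\mathcal N(I)}\sum_{E_\nu\in I}P_{q,\nu}\Big].$$

An empty window contributes zero. This is the averaging convention of Ref. [5]. The asymptotic exponents are

$$D_q=\limsup_{n\to\infty}\frac{-\ln\langle P_q\rangle}{(q-1)\ln N},\qquad \alpha=D_2 .$$

Ergodic states have $D_q=1$. We write $G=(H-z)^{-1}$ with $z=E+i\eta$, so that $\pi^{-1}\operatorname{Im}G_{xx}$ is the local density of states.

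The positive constants $C,c,\kappa$ depend only on the tiling, the admissibility data, and $I$. Constants $C_W,c_W$ may also depend on $W$ and $q$. None depends on $n$, $x$, $E$, or $\eta$. We put $\hat W=\min(W,1)$.

## III. Participation scaling at large size

### A. No ergodic regime

**Theorem 1.** *For every admissible field there are $c,\kappa>0$ such that, for all $W>0$, $n\ge1$, $E\in I$, and $0<\eta\le1$,*

$$\frac1N\sum_x\mathbb E\,\big[\operatorname{Im}G_{xx}(E+i\eta)\big]^{1/4}\le C_W\,\eta^{\delta_1},\qquad \delta_1=c\hat W^{\kappa}. \tag{3}$$

Call a normalized state *$\delta$-concentrated* if some set of at most $N^{1-\delta}$ sites carries at least $1-N^{-\delta}$ of its squared norm.

**Theorem 2.** *For every admissible field and every $W>0$, put $\delta=\delta_1/16$. Then $\mathbb E\,\mathcal N(I)\ge c_WN$, while the expected number of eigenstates in $I$ that are not $\delta$-concentrated is at most $C_WN^{1-\delta}$. For every $q>1$ and all large $N$,*

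$$\langle P_q\rangle\ge c_W\,N^{-(q-1)(1-\delta)}. \tag{4}$$

*In particular $D_q\le1-\delta$, and $\alpha_{\rm C},\alpha_{\rm GI}\le1-c\hat W^\kappa$.*

### B. The contrast at strong disorder

The exponent contrast of Ref. [5] is the slope, against $\ln N$, of

$$\theta_N=\ln\langle P_2\rangle_{\rm GI}-\ln\langle P_2\rangle_{\rm C}.$$

**Theorem 3.** *For every admissible field there is $W_1$ such that $\langle P_q\rangle\ge c_W$ for all $W\ge W_1$, $q>1$, and $n$. Thus, at sufficiently strong disorder, $\alpha_{\rm C}=\alpha_{\rm GI}=0$ and $\theta_N$ is bounded in $N$.*

Theorem 3 is an application of the fractional-moment method [16], which is known to extend to potentials of the form (2) [17,18]. Appendix C gives a short proof and also establishes Theorem 1 for $W\ge W_1$. In Secs. IV and V and in Appendix B we therefore assume $W\le W_1$.

## IV. Shell geometry and absorbing sources

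### A. Complex sources

We allow complex sources with $\operatorname{Im}\omega_l\le0$. The absorption at $y$ is then $\Gamma_y=\eta-\operatorname{Im}V_y\ge\eta$. The matrix $G$ is symmetric, holomorphic in the sources, and bounded by $1/\eta$. Fix a site $x$ and write

$$F=G_{xx},\qquad m=\operatorname{Im}F,\qquad u(y)=G_{yx}.$$

Multiply $(H-z)u=|x\rangle$ by $\bar u$, sum over all sites or over a set $B\ni x$, and take imaginary parts. This gives

$$m=\sum_y\Gamma_y|u(y)|^2, \tag{5}$$

$$m\le\sum_{y\in B}\Gamma_y|u(y)|^2+\sum_{y\in B,\ y'\notin B,\ y\sim y'}|u(y)||u(y')|. \tag{6}$$

The identity (5) holds with any vector in place of $|x\rangle$. For vectors supported in a set $Y$, it gives

$$\|G_{YY}\|\le 1/\min_{y\in Y}\Gamma_y . \tag{7}$$

Let $X$ be a standard Cauchy variable, independent of $\omega$. A function $f$ that is bounded and holomorphic on the closed lower half-plane satisfies $\mathbb Ef(X)=f(-i)$. The next lemma lets us use this identity for Gaussian sources.

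**Lemma 1.** *Let $\mathbf h\in\mathbb R^N$ and $\gamma^2=\sum_l\mathbf h_l^2/a_l^2$. Every measurable $f\ge0$ satisfies $\mathbb Ef(\omega)\le e^\gamma\,\mathbb Ef(\omega+X\mathbf h)$.*

*Proof.* Since $X$ is symmetric, the density of $\omega+X\mathbf h$ relative to that of $\omega$ is

$$\mathbb E_X\Big[\cosh\Big(X\sum_l\frac{\mathbf h_l\omega_l}{a_l^2}\Big)e^{-\gamma^2X^2/2}\Big]\ge\mathbb E\,e^{-\gamma^2X^2/2}.$$

With $Z$ an independent standard Gaussian, the right side equals $\mathbb Ee^{i\gamma XZ}=\mathbb Ee^{-\gamma|Z|}\ge e^{-\gamma}$. ∎

As a first consequence, if the Gaussian sources are shifted by any fixed vector with nonpositive imaginary parts, then

$$\mathbb E\operatorname{Im}G_{xx}\le C_W,\qquad \mathbb E|G_{xy}|^{1/2}\le C_W. \tag{8}$$

To see this, let $\mathbf h$ be the indicator of one source feeding $x$ and one feeding $y$. Lemma 1 and the Cauchy average insert an absorption of order one at $x$ and $y$. Equation (7) then gives the first bound.

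For the second bound write $4G_{xy}=g_+-g_-$, where $g_\pm$ is the expectation value of $G$ in $|x\rangle\pm|y\rangle$. Since $\operatorname{Im}g_\pm\ge0$, we have $|g_\pm|^{1/2}\le\sqrt2\operatorname{Re}(e^{-i\pi/4}g_\pm^{1/2})$. The right side is the real part of a bounded holomorphic function, so the same argument applies.

### B. Shells around a site

Let $(r_y,\vartheta_y)$ be polar coordinates about the center of the central face, with angular distances taken in $[0,\pi]$. Define the *shell coordinate* and the *level* of $y$ by

$$T_y=r_x+\ln\big(e^{-r_y}+|\vartheta_y-\vartheta_x|\big),\qquad j_y=\big\lfloor\ln\big(1+e^{r_y}|\vartheta_y-\vartheta_x|\big)\big\rfloor .$$

For $\tau\ge0$, the set $B_\tau=\{y:T_y\le\tau\}$ is a boundary region containing $x$. Its frontier is an arch that rises from the boundary of the graph and returns to it. The level measures the distance below the top of this arch.

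**Lemma 2.**

*(a) Sites $y,y'$ at bounded distance satisfy $|j_y-j_{y'}|\le C$ and $|T_y-T_{y'}|\le Ce^{-j_y}$.*

*(b) At most $C(1+\Delta e^j)$ sites of level $j$ have $T_y$ in a given interval of length $\Delta$.*

*(c) For $\tau\ge0$, $|B_\tau|\le e^{C(1+\tau+b_x)}$.*

The proof is in Appendix A.

### C. A retreating absorber

Fix parameters $L\ge A\ge1$ and a final time $\tau_*$, all to be chosen in Sec. V C. Set

$$\Delta_j=Le^{-j/8},\qquad h_j=\frac AL\,e^{-3j/4}.$$

For each multiple $s$ of $\Delta_j$ in $[0,\tau_*]$, the *block* $(j,s)$ consists of the sources with $j_l=j$ and $s\le T_l<s+\Delta_j$. Attach to each block an independent standard Cauchy variable $X_{j,s}$. For $l$ in that block, define

$$\omega_l(\tau)=\begin{cases}\omega_l-ih_j,&\tau<s,\\ \omega_l+h_jX_{j,s},&\tau\ge s.\end{cases}$$

Sources in no block are left unchanged. Each block is absorbing before time $s$ and real afterward. Let $F_\tau,m_\tau,u_\tau$ be the corresponding quantities, and put

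$$\varphi(\tau)=\mathbb E\,m_\tau^{1/4}.$$

At time $\tau_*$ all sources are real. By Lemma 2(b), the shift of a level-$j$ block has

$$\gamma\le CW^{-1}h_j(\Delta_je^j)^{1/2}=CW^{-1}AL^{-1/2}e^{-5j/16}.$$

There are at most $1+\tau_*/\Delta_j$ such blocks. Applying Lemma 1 to each block in turn bounds the original Gaussian model:

$$\mathbb E\,m^{1/4}\le\exp\Big[\frac{CA}{W\sqrt L}\Big(1+\frac{\tau_*}L\Big)\Big]\,\varphi(\tau_*). \tag{9}$$

Any motion of $F_\tau$ forces $\varphi$ to decrease. For $\tau'\le\tau$, put

$$U=m_{\tau'}^{1/4},\qquad \rho=\frac{m_\tau}{m_{\tau'}},\qquad w=\frac{F_\tau-F_{\tau'}}{F_\tau-\overline{F_{\tau'}}},$$

and let $\Psi(\rho)=1+\frac14(\rho-1)-\rho^{1/4}\ge0$.

**Lemma 3.** *The function $\varphi$ is nonincreasing, and*

$$\mathbb E[U\Psi(\rho)]=\varphi(\tau')-\varphi(\tau),\qquad \mathbb E[U|w|^2]\le7\sqrt{\varphi(\tau')\,[\varphi(\tau')-\varphi(\tau)]}. \tag{10}$$

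*Proof.* Condition on $\omega$ and on the blocks with $s\le\tau'$. Both $F_\tau$ and $w$ are bounded holomorphic functions of the Cauchy variables with $\tau'<s\le\tau$. When these variables all equal $-i$, we have $F_\tau=F_{\tau'}$ and $w=0$. The conditional means of $\rho$ and $w$ are therefore $1$ and $0$. This gives the identity in (10) and the monotonicity.

Next, $|w|<1$ and $\rho=(1-|w|^2)/|1-w|^2$, so

$$|w|^2=\operatorname{Re}w+\tfrac12(1-\rho)|1-w|^2\le\operatorname{Re}w+2(1-\rho)_+ .$$

Since $\Psi''\ge3/16$ on $(0,1]$, we have $\Psi(\rho)\ge\frac3{32}(1-\rho)_+^2$. Multiply by $U$, average, and apply Cauchy–Schwarz. ∎

## V. Decay of the local density of states

### A. Backscattering by overlapping sources

Changing one source changes $F$, to first order, by a multiple of $\sum_yk_{yl}u(y)^2$. For the Comtet kernel the complex terms in this sum can cancel. The next lemma shows that resampling a bounded group of sources still produces a response, whatever the environment.

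**Lemma 4.** *For each site $y$ there is a set $J_y$ of sources within bounded distance of $y$ with the following property. Fix the other sources anywhere in the closed lower half-plane. Fix shifts $\mu_l$, $l\in J_y$, with $|\mu_l|\le1$ and $\operatorname{Im}\mu_l\le0$. Let $F,u$ correspond to the sources $\omega_l+\mu_l$ on $J_y$. Let $\tilde F$ correspond to $\tilde\omega_l+\mu_l$, where $\tilde\omega$ is an independent copy. For $0<\epsilon<1/2$, with probability at least $1-\epsilon$,*

$$|F-\tilde F|\ge c\,(\hat W\epsilon)^{\kappa_0}\,|u(y)|^2. \tag{11}$$

Here $\kappa_0$ is a constant. The proof is in Appendix B. We write $Y_y$ for the set of sites fed by $J_y$.

### B. Amplitudes on the moving frontier

Let $\partial_\tau=\{y:|T_y-\tau|\le C_1e^{-j_y}\}$. By Lemma 2(a), we can fix $C_1$ so that $\partial_\tau$ contains both ends of every edge leaving $B_\tau$, and every site of $B_\tau$ fed by a source with $T_l>\tau$. Only sources with $T_l>\tau$ are absorbing at time $\tau$. Equation (6) therefore gives

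$$m_\tau\le\eta\sum_{y\in B_\tau}|u_\tau(y)|^2+C\sum_{y\in\partial_\tau}|u_\tau(y)|^2. \tag{12}$$

By Lemma 2(b), $\partial_\tau$ has at most $C$ sites on each level.

For a constant integer $M$, define $L'=(M+1)L$ and the earlier times

$$\tau_j=\Delta_j\big(\lfloor\tau/\Delta_j\rfloor-M\big),\qquad M\Delta_j\le\tau-\tau_j\le L'e^{-j/8}.$$

We restrict to $L'\le\tau\le\tau_*-L'$.

Let $y\in\partial_\tau$ have level $j$. Every source feeding $Y_y$ has $|j_l-j|\le C$ and $|T_l-\tau|\le Ce^{-j}\le C\Delta_j$. We can thus fix $M$, independently of $A$ and $L$, so that all these sources lie in blocks that are still absorbing at time $\tau_j$. At that time $\Gamma_v\ge ch_j$ for all $v\in Y_y$. Define

$$Z_y=\frac1{m_{\tau_j}}\sum_{v\in Y_y}|u_{\tau_j}(v)|^2,\qquad \mathcal S_y=\mathbb E\big[m_{\tau_j}^{1/4}Z_y\big].$$

The absorber makes $\mathcal S_y$ small on average. Let $\tau$ run over an interval on which $\tau_j$ is constant. A given site of level $j$ stays in $\partial_\tau$ for a time at most $2C_1e^{-j}$. Each $v$ lies in boundedly many sets $Y_y$. Hence (5) gives

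$$\int\sum_{y\in\partial_\tau,\ j_y=j}\mathcal S_y\,d\tau\le\frac{Ce^{-j}}{h_j}\,\varphi(\tau_j)=\frac{C\Delta_je^{-j/8}}A\,\varphi(\tau_j). \tag{13}$$

**Lemma 5.** *Let $y\in\partial_\tau$ have level $j$, and let $0<\epsilon<1/2$. With $\kappa_1=4\kappa_0+5$,*

$$\mathbb E\big[m_\tau^{1/4};\ |u_\tau(y)|^2>\epsilon m_\tau\big]\le C(\epsilon+h_j)\varphi(\tau_j)+\frac{C\,[\mathcal S_y+\varphi(\tau_j)-\varphi(\tau)]}{(\hat W\epsilon)^{\kappa_1}}. \tag{14}$$

The idea is as follows. At time $\tau_j$ the sources near $y$ are hidden inside the absorber, so resampling them barely changes $F$. If $F$ also moves little between $\tau_j$ and $\tau$, resampling barely changes $F_\tau$. Lemma 4 then forces $u_\tau(y)$ to be small.

*Proof.* Write $\tau'=\tau_j$, $J=J_y$, and $\Delta\varphi=\varphi(\tau')-\varphi(\tau)$, and use the notation of Lemma 3. A tilde denotes the system in which $\omega_J$ is replaced by an independent copy and all other variables are kept. Put

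$$\chi=\frac{|F_{\tau'}-\tilde F_{\tau'}|}{(m_{\tau'}\tilde m_{\tau'})^{1/2}}.$$

The resolvent identity and the symmetry of $G$ give

$$F_{\tau'}-\tilde F_{\tau'}=\sum_{v\in Y_y}(\tilde V_v-V_v)\,u_{\tau'}(v)\,\tilde u_{\tau'}(v).$$

Thus $\chi\le C(|\omega_J|+|\tilde\omega_J|)(Z_y\tilde Z_y)^{1/2}$. The two systems are exchangeable, and $\tilde\omega_J$ is independent of $UZ_y$. Cauchy–Schwarz gives

$$\mathbb E\big[(U\tilde U)^{1/2}\chi\big]\le C\,\mathbb E\big[|\tilde\omega_J|^2UZ_y\big]^{1/2}\,\mathbb E\big[\tilde U\tilde Z_y\big]^{1/2}\le C\mathcal S_y. \tag{15}$$

Writing $m_{\tau'}/\tilde m_{\tau'}=e^\beta$, we also have

$$\frac{|U-\tilde U|}{(U\tilde U)^{1/2}}=2\sinh\frac{|\beta|}8\le2\sinh\frac{|\beta|}2\le\chi .$$

Let $\bar U$ be the average of $U$ over $\omega_J$. Then

$$\mathbb E|U-\bar U|\le\mathbb E|U-\tilde U|\le C\mathcal S_y. \tag{16}$$

We may therefore exchange the weights $U$ and $\bar U$ on any event, at a cost $C\mathcal S_y$. For $0<p\le1/2$, we bound the $\bar U$-weight of four events.

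1. **$\chi>p$.** Since $U\le(U\tilde U)^{1/2}+|U-\tilde U|$, Eqs. (15) and (16) bound the weight by $C\mathcal S_y/p$.

2. **$|w|>p$ or $|\tilde w|>p$.** The two alternatives have equal weight. By (10) and (16), the total is at most
$$C\mathcal S_y+14p^{-2}\sqrt{\varphi(\tau')\Delta\varphi}\le C\mathcal S_y+\epsilon\varphi(\tau')+C\epsilon^{-1}p^{-4}\Delta\varphi .$$

3. **$|\omega_l(\tau)-\omega_l|>1$ for some $l\in J$.** This event has probability at most $Ch_j$. It involves only blocks with $s>\tau'$, so it is independent of $\bar U$. Its weight is at most $Ch_j\varphi(\tau')$.

4. **Event 3 does not occur, but (11) fails at time $\tau$.** Condition on everything except $\omega_J$ and $\tilde\omega_J$. This fixes $\bar U$, and Lemma 4 bounds the weight by $\epsilon\varphi(\tau')$.

Suppose none of these events occurs. Then $m_{\tau'}$ and $\tilde m_{\tau'}$ agree within a factor $2$, and $\rho\ge1/3$. Moreover

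$$|F_\tau-F_{\tau'}|=\frac{2m_{\tau'}|w|}{|1-w|}\le4pm_{\tau'},$$

and the same holds with tildes. Hence $|F_\tau-\tilde F_\tau|\le Cpm_\tau$. For $p=c(\hat W\epsilon)^{\kappa_0+1}$, Eq. (11) now gives $|u_\tau(y)|^2\le\epsilon m_\tau$.

The event in (14) is therefore contained in the union of the four events. Finally, $\Psi(\rho)\ge\rho^{1/4}$ for $\rho\ge16$, so $m_\tau^{1/4}\le2U+U\Psi(\rho)$. Adding the four bounds and using (10) and (16) proves (14). ∎

### C. Contraction across shells

*Proof of Theorem 1 for $W\le W_1$.* Put $\epsilon_j=\epsilon_0(1+j)^{-2}$, with $\epsilon_0$ a small constant. Suppose $|u_\tau(y)|^2\le\epsilon_{j_y}m_\tau$ for all $y\in\partial_\tau$. The last term of (12) is then at most $m_\tau/2$, so

$$m_\tau^{1/4}\le(2\eta)^{1/4}\sum_{y\in B_\tau}|u_\tau(y)|^{1/2}.$$

By (8), this case contributes at most $\mathcal R=C_W\eta^{1/4}|B_{\tau_*}|$ to $\varphi(\tau)$. Consequently

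$$\varphi(\tau)\le\mathcal R+\sum_{y\in\partial_\tau}\mathbb E\big[m_\tau^{1/4};\ |u_\tau(y)|^2>\epsilon_{j_y}m_\tau\big]. \tag{17}$$

Take $\sigma\ge0$ with $\sigma+3L'\le\tau_*$, and write $\varphi_-=\varphi(\sigma)$ and $\varphi_+=\varphi(\sigma+2L')$. Insert (14) into (17) and average over $\tau\in[\sigma+L',\sigma+2L']$. We use three facts:

- Monotonicity gives $\varphi(\tau)\ge\varphi_+$ and $\varphi(\tau_j)\le\varphi_-$.
- The averaging range meets at most $3L'/\Delta_j$ intervals of constant $\tau_j$. By (13), the level-$j$ sum of $\mathcal S_y$ has average at most $CA^{-1}e^{-j/8}\varphi_-$.
- Since $\tau_j\ge\tau-L'e^{-j/8}$, shifting the integration variable shows that $\varphi(\tau_j)-\varphi(\tau)$ has average at most $e^{-j/8}(\varphi_--\varphi_+)$.

The series $\sum_j\epsilon_j^{-\kappa_1}e^{-j/8}$ converges. Therefore

$$\varphi_+\le\mathcal R+\Big(C\epsilon_0+\frac{CA}L+\frac QA\Big)\varphi_-+Q\,(\varphi_--\varphi_+),$$

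where $Q=C(\epsilon_0)\hat W^{-\kappa_1}\ge1$ does not depend on $A$ or $L$.

Choose $\epsilon_0$ with $C\epsilon_0\le1/6$, then $A=6Q$, and then any $L\ge A$ with $CA/L\le1/6$. Rearranging gives

$$\varphi_+\le(1-g)\varphi_-+\mathcal R,\qquad g=\frac1{2+2Q}. \tag{18}$$

Take $\tau_*=(2\nu+1)L'$ for an integer $\nu\ge0$. Since $\varphi(0)\le C_W$ by (8), iterating (18) gives

$$\varphi(\tau_*)\le C_We^{-g\nu}+\mathcal R/g.$$

The gain $g$ per step is independent of $L$, whereas the cost per step in (9) is at most $CA/(W\sqrt L)$. Choose $L=C[A/(g\hat W)]^2$ with $C$ large. The prefactor in (9) is then at most $e^{g(\nu+1)/2}$. With Lemma 2(c),

$$\mathbb E\,m^{1/4}\le C_W\big(e^{-g\nu/2}+\eta^{1/4}e^{C\nu L+Cb_x}\big).$$

The choice $\nu=\lfloor cL^{-1}\ln(1/\eta)\rfloor$, with $c$ small, yields

$$\mathbb E\,[\operatorname{Im}G_{xx}]^{1/4}\le C_W\,e^{Cb_x}\,\eta^{cg/L}. \tag{19}$$

Our choices give $g/L\ge c\hat W^\kappa$.

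By (8), the left side of (19) is also at most $C_W$. We may therefore raise the factor $e^{Cb_x}\eta^{cg/L}$ to any fixed power in $(0,1)$. For a small enough constant power, (1) bounds the average over $x$. This proves (3). ∎

## VI. From the local density of states to participation moments

### A. Window populations

The first bound in (8) gives $\mathbb E\,\mathcal N(I')\le C_WN|I'|$ for any interval $I'$. Changing one source is a perturbation of bounded rank, so it changes $\mathcal N(I')$ by a bounded amount. The Efron–Stein inequality [19] then gives

$$\operatorname{Var}\mathcal N(I')\le CN. \tag{20}$$

For a lower bound, let $\mu_x$ be the spectral measure of $H$ at $x$, and fix a source $l$ feeding $x$. As a function of $\omega_l$, $G_{xx}$ is rational, has no poles in the closed lower half-plane, and behaves as $1/(k_{xl}\omega_l)$ at infinity. Contour integration gives $\int\operatorname{Im}G_{xx}\,d\omega_l=\pi/k_{xl}$ for every $z$. A measure is determined by its Poisson transform, so we obtain the spectral-averaging identity [20]

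$$\int_{\mathbb R}\mu_x(\mathcal B)\,d\omega_l=|\mathcal B|/k_{xl}\qquad\text{for every Borel set }\mathcal B. \tag{21}$$

The eigenvalue equation at $x$ gives $\mu_x(I)\le C/\operatorname{dist}(V_x,I)^2$. For $\mathcal B=I$, at least half of the integral in (21) thus comes from $|V_x|\le C$. With probability at least $1/2$, the other sources contribute at most $CW$ in absolute value to $V_x$. On that event the Gaussian density of $\omega_l$ is at least $c_W$ throughout the range $|V_x|\le C$. Hence

$$\mathbb E\,\mu_x(I)\ge c_W,\qquad \mathbb E\,\mathcal N(I)\ge c_WN. \tag{22}$$

### B. Concentration of the eigenstates

*Proof of Theorem 2.* Put $\eta=N^{-1/2}$. Divide $I$ into at most $C/\eta$ intervals $I_a$ of length at most $\eta$, and pick $E_a\in I_a$. Define

$$S_a=\{x:\operatorname{Im}G_{xx}(E_a+i\eta)>N^{-\delta_1}\}.$$

For every $x$ we have $\sum_{E_\nu\in I_a}|\psi_\nu(x)|^2\le2\eta\operatorname{Im}G_{xx}(E_a+i\eta)$. Therefore

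$$\sum_a\sum_{E_\nu\in I_a}\sum_{x\notin S_a}|\psi_\nu(x)|^2\le CN^{1-\delta_1}.$$

Since $\delta_1=16\delta$, at most $CN^{1-15\delta}$ states have weight greater than $N^{-\delta}$ outside their set $S_a$.

Theorem 1 and Markov's inequality give $\mathbb E|S_a|\le C_WN^{1-\delta_1/2+\delta_1/4}=C_WN^{1-4\delta}$. Thus $\mathbb P(|S_a|>N^{1-\delta})\le C_WN^{-3\delta}$. By (20), $\mathbb E\,\mathcal N(I_a)^2\le C_W(N\eta)^2$. Cauchy–Schwarz now gives

$$\sum_a\mathbb E\big[\mathcal N(I_a);\ |S_a|>N^{1-\delta}\big]\le C_WN^{1-3\delta/2}.$$

Every remaining state is $\delta$-concentrated. Together with (22), this proves the counting statements.

For large $N$, a $\delta$-concentrated state has at least half its weight on at most $N^{1-\delta}$ sites. Hölder's inequality gives $P_{q,\nu}\ge2^{-q}N^{-(q-1)(1-\delta)}$. The expected number of such states is at least $c_WN$, and $\mathcal N(I)\le N$. This proves (4). ∎

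## VII. Discussion

### A. The open boundary prevents ergodicity

The frontier of a large boundary region crosses many levels. Level $j$, however, contains up to $Ce^j$ sites per unit of shell coordinate. An absorber can be spread thinly over these sites at a small cost in Lemma 1, and it can be withdrawn in many short steps. Both the costs and the errors are then summable over $j$. This replaces the single-edge cuts available on a tree.

There is no conflict with delocalization in the bulk [1–4]. The factor $e^{Cb_x}$ makes (19) empty for a site whose distance from the boundary tends to infinity at fixed $\eta$. By (1), such sites form a vanishing fraction of an open cluster.

### B. What remains open about the covariance contrast

The effective exponents of Ref. [5] cannot tend to one along the graph sequence, for either ensemble and at any disorder strength. At sufficiently strong disorder, covariance changes the mean inverse participation ratio by a factor that is bounded in $N$. A positive exponent contrast in that regime is a finite-size effect.

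We have not evaluated $c$, $\kappa$, or $W_1$, and the resulting $\delta$ is likely far from optimal. We do not claim that $W=3$ exceeds $W_1$. The theorems do not determine the sign of the asymptotic contrast at $W=0.5$ or $W=3$. They also do not decide whether the weak-disorder states are multifractal or localized. The untruncated exponential kernels of Ref. [5] fall outside (K1).

## VIII. Conclusion

On open hyperbolic lattices, Comtet disorder and its marginal-matched control have no ergodic regime. At every nonzero disorder strength, the typical local density of states vanishes at least as a power of the broadening, and almost all window eigenstates concentrate on $N^{1-\delta}$ sites. All participation dimensions with $q>1$ are strictly below one. At sufficiently strong disorder they vanish in both ensembles.

## Appendix A: Shell geometry

We prove Lemma 2. Put $e_y=e^{-r_y}$ and $\varrho_y=e_y+|\vartheta_y-\vartheta_x|$, so that $T_y=\ln(\varrho_y/e_x)$ and $j_y=\lfloor\ln(\varrho_y/e_y)\rfloor$. The hyperbolic law of cosines reads

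$$\cosh d(y,y')=\cosh(r_y-r_{y'})+2\sinh r_y\sinh r_{y'}\sin^2\frac{\vartheta_y-\vartheta_{y'}}2 .$$

Thus $d(y,y')$ is bounded exactly when $e_y$ and $e_{y'}$ are comparable and $|\vartheta_y-\vartheta_{y'}|\le Ce_y$.

**(a)** At bounded distance, $|\varrho_y-\varrho_{y'}|\le C\min(e_y,e_{y'})$. Hence $\varrho_y$ and $\varrho_{y'}$ are comparable, and so are $\varrho_y/e_y$ and $\varrho_{y'}/e_{y'}$. Also $|T_y-T_{y'}|\le Ce_y/\varrho_y\le Ce^{-j_y}$.

**(b)** By subdividing the interval, it suffices to treat $T_y\in[\tau,\tau+e^{-j}]$. Put $\varrho=e_xe^\tau$. A level-$j$ site in this range has $e_y$ comparable to $\varrho e^{-j}$, and $|\vartheta_y-\vartheta_x|=\varrho+O(\varrho e^{-j})$. These sites lie in two sets of bounded diameter, so their number is bounded.

**(c)** Let $o$ be the origin, and let $v$ be the point of the segment $[o,x]$ at radius $\max(r_x-\tau,0)$. Then $d(v,x)\le\tau$. If $y\in B_\tau$, both $e_y$ and $|\vartheta_y-\vartheta_x|$ are at most $e_xe^\tau$. The segment $[o,y]$ therefore passes within bounded distance of $v$.

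Take a shortest chain of faces from the central face to a face containing $y$. It has at most $n$ faces. The adjacency graph of faces is quasi-isometric to the plane, so the chain is a quasi-geodesic. Quasi-geodesics stay within bounded Hausdorff distance of the geodesic with the same endpoints [21].

The chain thus contains a face at bounded distance from $v$. That face lies in a layer at least $n-b_x-C(1+\tau)$, so at most $b_x+C(1+\tau)$ steps remain. Hence $d(v,y)\le C(1+\tau+b_x)$. A ball of radius $r$ contains at most $Ce^r$ sites, which gives the claim. ∎

## Appendix B: The backscattering bound

We prove Lemma 4. Choose a source $l_0$ feeding $y$, and let $S$ be the set of sites it feeds. Let $J=J_y$ consist of all sources that feed a site of $S$ or a neighbor of such a site. Let $Y$ be the set of sites fed by $J$.

By (K1), these sets have bounded size and the matrix $(k_{vl})_{v\in Y,\,l\in J}$ takes finitely many forms. It suffices to treat one form. We regard the sources in $J$ as a variable $\zeta\in\mathbb C^J$.

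**Step 1: strongly absorbing sources.** By (K2), the linear forms $\zeta\mapsto(k\zeta)_v/k_{vl_0}$, $v\in S$, are pairwise distinct. Choose $\zeta^*\in(0,\infty)^J$ at which their values $\beta_v>0$ are distinct. For $r=1,2$, let $\mathcal K_r$ be the closed polydisc of radius $r$ about $-i\Theta\zeta^*$. For large $\Theta$ and $\zeta\in\mathcal K_2$, the absorption is at least $1$ on $Y$.

Equation (7) also applies to the operator with $S$ deleted. Its Green function on the neighbors of $S$ therefore has norm at most $1$. The Schur complement formula gives

$$(G_{SS})^{-1}=\operatorname{diag}(V_v)_{v\in S}+O(1),$$

uniformly in $\Theta$ and in the sources outside $J$. Put $\mathsf k=\operatorname{diag}(k_{vl_0})_{v\in S}$. Then

$$\mathsf B=\mathsf k^{-1/2}(G_{SS})^{-1}\mathsf k^{-1/2}=-i\Theta\operatorname{diag}(\beta_v)+O(1).$$

Fix $\Theta$ so large that the Gershgorin discs of every such matrix are disjoint and avoid $\{|\lambda|\le2\}$. Then $\mathsf B$ lies in a fixed compact set of complex symmetric matrices with simple eigenvalues $\lambda_a$, all of modulus greater than $2$.

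Let $\xi=\mathsf k^{1/2}u|_S$, and let $\mathbf e$ be the unit vector of the source $l_0$. For $|s|\le1$, the resolvent identity gives

$$F(\zeta+s\mathbf e)-F(\zeta)=-s\,\xi^{T}\mathsf B(\mathsf B+s)^{-1}\xi=-s\sum_a\frac{\lambda_a\,(O^T\xi)_a^2}{\lambda_a+s}.$$

Here $\mathsf B=O\operatorname{diag}(\lambda_a)O^T$ with $O^TO=1$. Such an $O$ exists because $\mathsf B$ is symmetric and has simple spectrum.

The poles are distinct, so this function of $s$ vanishes identically only if $\xi=0$. By compactness and homogeneity, its maximum modulus on $|s|\le1$ is at least $c|\xi|^2$. We conclude that

$$\max_{\zeta\in\mathcal K_1}|u(y)|^2\le C\max_{\zeta,\zeta'\in\mathcal K_2}|F(\zeta)-F(\zeta')|. \tag{B1}$$

**Step 2: polynomial norms.** By Cramer's rule, the functions

$$\mathsf D(\zeta)=\det(H-z),\qquad \mathsf N(\zeta)=\mathsf D(\zeta)\,u(y),$$

$$\mathsf P(\zeta,\zeta')=\mathsf D(\zeta)\mathsf D(\zeta')\,[F(\zeta)-F(\zeta')]$$

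are polynomials of degree at most $2|Y|$. For $\zeta,\zeta'\in\mathcal K_2$, Eq. (7) gives

$$\Big|\frac{\mathsf D(\zeta)}{\mathsf D(\zeta')}\Big|=\big|\det\big[1+(V(\zeta)-V(\zeta'))\,G_{YY}(\zeta')\big]\big|\le C.$$

Thus (B1) implies $\max_{\mathcal K_1}|\mathsf N|^2\le C\max_{\mathcal K_2\times\mathcal K_2}|\mathsf P|$. All norms on a finite-dimensional space of polynomials are equivalent. In terms of the Euclidean norm of the coefficients,

$$\|\mathsf N\|^2\le C\|\mathsf P\|. \tag{B2}$$

**Step 3: Gaussian sources.** The Carbery–Wright inequality [22] states that a nonzero real polynomial $f$ of degree at most $r$ in independent Gaussians satisfies

$$\mathbb P\big(|f|\le t\,(\mathbb Ef^2)^{1/2}\big)\le Cr\,t^{1/r}.$$

Let $f$ be a complex polynomial of bounded degree, evaluated at $\zeta=\omega_J+\mu$ and $\zeta'=\tilde\omega_J+\mu$. Since $|\mu_l|\le1$ and $c\hat W\le a_l\le C$, its $L^2$ norm lies between $c\hat W^C\|f\|$ and $C\|f\|$. Apply Carbery–Wright to whichever of its real and imaginary parts has the larger norm, and use Chebyshev's inequality for the upper tail. With probability at least $1-\epsilon/4$,

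$$c(\hat W\epsilon)^C\|f\|\le|f|\le C\epsilon^{-1/2}\|f\|.$$

Use this for $\mathsf P$, $\mathsf N$, $\mathsf D(\zeta)$, and $\mathsf D(\zeta')$. With probability at least $1-\epsilon$,

$$|F-\tilde F|\ge c(\hat W\epsilon)^{C}\frac{\|\mathsf P\|}{\|\mathsf D\|^2},\qquad |u(y)|^2\le C(\hat W\epsilon)^{-C}\frac{\|\mathsf N\|^2}{\|\mathsf D\|^2}.$$

Equation (B2) now gives (11). ∎

## Appendix C: Strong disorder

**Fractional moments.** Cramer's rule gives $G_{xy}=\sum_\gamma\mathsf D_\gamma/\mathsf D$. The sum runs over self-avoiding paths $\gamma$ from $x$ to $y$, and $\mathsf D_\gamma$ is $\det(H-z)$ with the $|\gamma|$ sites of the path deleted. Jacobi's identity gives $\mathsf D_\gamma/\mathsf D=\det G_{\gamma\gamma}$.

Let each source feed at most $n_0$ sites, and put $s=1/(4n_0)$. Fix all sources but one in the closed lower half-plane. As polynomials in the remaining variable $Z=\omega_l/a_l$, both $\mathsf D$ and $\mathsf D_\gamma$ have degree at most $n_0$, with all zeros in the upper half-plane. For such a zero $\lambda$,

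$$\frac{|Z-\lambda|}{|i+\lambda|}\le1+|Z+i|,\qquad \frac{|i+\lambda|}{|Z-\lambda|}\le1+\frac{|Z+i|}{|Z-\lambda|}.$$

The square roots of both ratios have Gaussian means bounded uniformly in $\lambda$. By Hölder's inequality, the average of $|\mathsf D_\gamma/\mathsf D|^s$ over $\omega_l$ is at most $C$ times its value at $\omega_l=-ia_l$.

Apply this successively to at most $|\gamma|$ sources that together feed every site of $\gamma$. The absorption on $\gamma$ is then at least $cW$, and (7) gives

$$\mathbb E|\mathsf D_\gamma/\mathsf D|^s\le(CW^{-s})^{|\gamma|}.$$

The number of paths grows at most exponentially with their length. Hence there is $W_1$ such that, for $W\ge W_1$ and $r\ge0$,

$$\sum_{y:\,d(x,y)\ge r}\mathbb E|G_{xy}|^s\le Ce^{-r}. \tag{C1}$$

This bound is uniform in $z$. A fixed real energy is almost surely not an eigenvalue, by (21), so Fatou's lemma extends (C1) to real $z$.

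**Theorem 1 for $W\ge W_1$.** Equations (5) and (C1) give $\mathbb E\,m^{s/2}\le C\eta^{s/2}$. By Cauchy–Schwarz and (8),

$$\mathbb E\,m^{1/4}\le\big(\mathbb E\,m^{s/2}\big)^{1/2}\big(\mathbb E\,m^{(1-s)/2}\big)^{1/2}\le C_W\eta^{s/4}.$$

**Proof of Theorem 3.** Fix $x$ and a source $l$ feeding it, and let $S$ be the set of sites fed by $l$. Let $H',G'$ correspond to an independent copy $\omega_l'$ of this source. An eigenstate of $H$ whose energy $E$ is not an eigenvalue of $H'$ satisfies

$$\psi(y)=(\omega_l'-\omega_l)\sum_{v\in S}G'_{yv}(E)\,k_{vl}\,\psi(v).$$

Its norm outside the ball of radius $r$ about $x$ is thus at most $C|\omega_l-\omega_l'|\,\Xi(E)$, where

$$\Xi(E)=\sum_{v\in S}\ \sum_{d(x,y)>r}|G'_{yv}(E)|.$$

Let $\mathcal B$ consist of the eigenvalues of $H'$ in $I$ and the energies $E\in I$ with $\Xi(E)>\epsilon$. This set does not depend on $\omega_l$. Equations (21) and (C1) give

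$$\mathbb E\,\mu_x(\mathcal B)\le C_W\,\mathbb E|\mathcal B|\le C_W\epsilon^{-s}e^{-r}.$$

Choose $\epsilon$ so that $\mathbb P(C\epsilon|\omega_l-\omega_l'|>1/2)$ is less than a quarter of the lower bound on $\mathbb E\,\mu_x(I)$ in (22). Then choose $r$ so that $\mathbb E\,\mu_x(\mathcal B)$ is equally small. The states with at least half their weight within distance $r$ of $x$ then contribute at least $c_W$ to $\mathbb E\,\mu_x(I)$.

Sum over $x$. The expected number of states in $I$ with at least half their weight in some ball of radius $r$ is at least $c_WN$. Each of them has $P_{q,\nu}\ge c_W$. Since $\mathcal N(I)\le N$, it follows that $\langle P_q\rangle\ge c_W$. ∎
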